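# A short proof of the unitarity of real Arthur packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, Ionov, Mason-Brown and Vogan proved that Arthur packets of real reductive groups are unitary, by reducing to the previously known unipotent case. We give a much shorter reduction, in the same generality. Its geometric core is the equality case of the Cauchy–Schwarz inequality. The inducing representation is recognized by its annihilator, so the Langlands correspondences of the group and its Levi subgroup need not be matched.

## 1. Introduction

Let $G$ be a connected complex reductive group with an inner class of real forms. Let $\check G^\Gamma$ be its $L$-group or, more generally, an $E$-group. To each Arthur parameter $\psi:W_{\mathbb R}\times SL_2(\mathbb C)\to\check G^\Gamma$, Adams, Barbasch and Vogan [ABV] attach a packet $\Pi_\psi$. It consists of irreducible representations of strong real forms of $G$, or of finite algebraic covers of them. The following statement was conjectured by Arthur [Ar] and proved in [AIMV].

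**Theorem 1.** *Every member of every packet $\Pi_\psi$ is unitary.*

Below, a *real group* is the preimage of the real points of a connected reductive group in a finite algebraic cover. Its *modules* are Harish-Chandra modules of finite length.

Let $\mathfrak l_0$ be the derived algebra of its complexified Lie algebra. For an $\mathfrak{sl}_2$-triple $(e,h,f)$ in the dual Lie algebra, let $J(h)$ be the maximal ideal of $U(\mathfrak l_0)$ with infinitesimal character $h/2$. Call an irreducible module *special unipotent* if some $J(h)$ kills it and the centre of the real Lie algebra acts by imaginary scalars.

**Theorem U (known).** *Special unipotent modules are unitary.*

This reduces to simply connected $\mathbb R$-simple groups: restrict to the identity component, factor, and average an inner product over the component group. For those groups it is due to:

- Barbasch [Ba] and Barbasch–Ma–Sun–Zhu [BMSZ] in classical types;
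- Davis–Mason-Brown [DM] for all complex groups;
- Adams–van Leeuwen–Miller–Vogan [ALMV] for real exceptional groups.

Yu [Yu] gives another proof when $e$ is distinguished, and §7 shows that this case suffices.

Like [AIMV], we take Theorem U as input and do not reprove it. The work of [AIMV] is the passage from Theorem U to Theorem 1. The later papers [Ya] and [Yu] rely on [AIMV] for that passage. We give a new proof of it, in the following form.

**Theorem 2.** *Every $\pi\in\Pi_\psi$ occurs in a virtual module obtained from a special unipotent module of a Levi subgroup by cohomological induction in the weakly fair range, followed by real parabolic induction.*

The overall plan comes from [AIMV]: move the infinitesimal character by a Radon transform, and localize vanishing cycles at one point. No result of that paper is used. The new points are these.

1. The "three parabolics" theorem is proved in [AIMV, Appendix A] using prehomogeneous vector spaces, relative invariants and the Bruhat order. We replace it by the sum of two elementary inequalities (Lemma 3).
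2. We move to a *regular* infinitesimal character instead of a second Arthur parameter. Classical coherent continuation then suffices. The theory of $L$-coherent continuation and its duality theorem are not needed.
3. We only show that one Euler characteristic is nonzero. No isomorphism of microstalks or component groups is needed.
4. We give the Levi subgroup an *arbitrary* Langlands parametrization and compare annihilators (Lemma 6). This removes the matching of Whittaker data, based Cartan subgroups, special positive systems and Kottwitz signs in [AIMV, §4 and Appendix B].

We do not recover the finer character identities of [AIMV]. Theorem 1 does not require them.

## 2. Notation and classical facts

### 2.1. The parameter

Embed $\check G^\Gamma$ in some $GL_n(\mathbb C)$ so that it is stable under conjugate transpose $*$ and $\psi(W_{\mathbb R}\times SU(2))$ consists of unitary matrices. Put $(a,b)=\operatorname{tr}(ab)$. Let $(e,h,f)$ be the triple defined by $\psi$, so that $e^*=f$.

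Choose a $*$-stable maximal torus $T\supset\psi(\mathbb C^\times)$ with $h\in\mathfrak t$. Put $Y=X_*(T)$. The Hermitian part of $\mathfrak t$ is $\mathfrak t_{\mathbb R}=Y\otimes\mathbb R$. Since $\psi(\mathbb C^\times)$ is bounded, there are $\nu\in\mathfrak t_{\mathbb R}$ and $z\in\frac12Y$ with
$$\psi(\exp(t_1+it_2))=\exp(2it_1\nu+2it_2z)\qquad(t_1,t_2\in\mathbb R).$$
Both commute with $e,h,f$. Set
$$\lambda=z+i\nu+h/2,\qquad y=\exp(\pi i\lambda)\psi(j),\qquad \vartheta=\operatorname{Ad}(y).$$
Then $\lambda$ is the infinitesimal character of $\Pi_\psi$, and
$$y^2=\exp(2\pi i\lambda),\qquad \vartheta z=-z,\qquad \vartheta\nu=\nu.$$

Let $R$ be the identity component of the centralizer of $y^2$ in $\check G$. Let $W$ be its Weyl group, and put $K=R^\vartheta$. The roots of $R$ are those with $\alpha(\lambda)\in\mathbb Z$, so $\nu$ is central in $\mathfrak r$.

Fix $v\in\mathfrak t_{\mathbb R}$ commuting with $e,h,f$, such that $\vartheta v=-v$ and $\alpha(z)>0$ implies $\alpha(v)>0$. **Outside §7 the reader may take $v=z$.** Let $\check L$ be the centralizer of $\nu$ and $v$ in $\check G$. It contains $\psi(SL_2)$ and centralizes $z$.

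Choose positive roots for $\check G$ that include those with $\alpha(v)>0$ and those with $\alpha(v)=0<\alpha(h)$. Then $z$ is dominant. Fix $\mu\in\lambda+Y$ with strictly dominant real part.

For $\gamma\in\lambda+Y$, let $P_\gamma\subset R$ be the parabolic subgroup with roots $\alpha(\gamma)\ge0$. Put $X_\gamma=R/P_\gamma$. We identify $X_{w\gamma}$ with $X_\gamma$ as varieties of parabolic subgroups. Write
$$X=X_\lambda,\qquad B=P_\mu,\qquad \mathcal B=X_\mu,$$
with base points $x_0\in X$ and $b_0\in\mathcal B$. Note that $B$ is a Borel subgroup of $R$.

The trace form identifies $T_x^*X_\gamma$ with the nilradical $\mathfrak n_x$ of the parabolic $x$. The element $e$ lies in both $\mathfrak n_{x_0}$ and $\mathfrak n_{b_0}$.

### 2.2. Facts from [ABV]

Sheaves on $X_\gamma$ are taken equivariant for the preimage of $K$ in the algebraic universal cover of $\check G$. All functors are derived, and $SS$ denotes singular support.

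The space $\check G\times_KX_\gamma$ is a connected component of the geometric parameter space [ABV, 6.24]. So each simple perverse sheaf $\mathcal P$ on $X_\gamma$ gives an irreducible module $\pi(\mathcal P)$ of infinitesimal character $\gamma$. Up to explicit signs, the $\pi(\mathcal P)$ and the $\mathcal P$ are dual bases for a pairing $\langle\ ,\ \rangle$ of Grothendieck groups [ABV, 15.12].

**(A1)** $\Pi_\psi$ consists of the $\pi(\mathcal P)$ with $\mathcal P$ simple on $X$ and $(x_0,e)\in SS(\mathcal P)$. This is the definition [ABV, 22.6], because the orbit of $(x_0,e)$ is dense in the conormal bundle of $Kx_0$ [ABV, 22.9].

**(A2)** If $\psi$ is trivial on $\mathbb C^\times$, then $J(h)$ kills every member of $\Pi_\psi$. For semisimple $G$, every irreducible module killed by $J(h)$ lies in such a packet [ABV, 27.13].

**(A3)** Let $\mathcal Q$ be simple on $\mathcal B$ with support $\overline{Krb_0}$, where $r\in R$ and $rTr^{-1}$ is $\vartheta$-stable. Then $\pi(\mathcal Q)$ is the Langlands quotient of a standard module attached to a regular character of a Cartan subgroup $H_{\mathbb R}$. Identify $\mathfrak h^*$ with $\mathfrak t$, compatibly with root data, so that this character has differential $\mu$. Then the Cartan involution $\theta$ acts on $\mathfrak t$ as $-\operatorname{Ad}(r^{-1}yr)$. This is part of the construction of the correspondence [ABV, Chs. 12–13].

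Let $O_\gamma\subset\mathcal B\times X_\gamma$ be the $R$-orbit of the pair of base points. Define the Radon transform
$$I_\gamma\mathcal F=p_{1*}(\mathbb C_{O_\gamma}\otimes p_2^*\mathcal F),$$
where $\mathbb C_{O_\gamma}$ is extended by zero.

A virtual module $V$ of infinitesimal character $\mu$ lies in a unique coherent family $\Theta_V$ on $\lambda+Y$ with $\Theta_V(\mu)=V$. The group $W$ acts by $wV=\Theta_V(w^{-1}\mu)$. If $\gamma$ is dominant for $B$, then $V\mapsto\Theta_V(\gamma)$ is given by the translation functor, which takes irreducibles to irreducibles or zero [V1, Ch. 7].

**(A4)** For $V$ in the span of the modules attached to $\mathcal B$, the class $\Theta_V(\gamma)$ lies in the span of those attached to $X_\gamma$, and
$$\langle\Theta_V(\gamma),\mathcal F\rangle=\langle V,I_\gamma\mathcal F\rangle .$$

For dominant $\gamma$, the transform $I_\gamma$ is pullback and this is [ABV, 8.8, 16.6]. For $\gamma=s\mu$ with $s$ a simple reflection, it is Vogan's duality of Hecke modules at $q=1$ ([V2], [ABV, 17.16]). Write $I_s=I_{s\mu}$.

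The general case follows by composition. Write $\gamma=w\gamma^+$ with $\gamma^+$ dominant and $w=s_1\cdots s_k$ of minimal length $k$. Then $\Theta_V(\gamma)=\Theta_{w^{-1}V}(\gamma^+)$. Also $I_{s_1}\cdots I_{s_k}I_{\gamma^+}=I_\gamma$, because
$$Bs_1B\times_B\cdots\times_BBs_kB/B\longrightarrow BwP_{\gamma^+}/P_{\gamma^+}$$
is an isomorphism.

### 2.3. Induction

Suppose $H_{\mathbb R}\subset G_{\mathbb R}$ is a $\theta$-stable Cartan subgroup, with $\mathfrak h^*=\mathfrak t$ and
$$\theta z=z,\qquad\theta v=v,\qquad\theta\nu=-\nu.\tag{1}$$
Then $\nu$ defines a real parabolic subgroup $M_{\mathbb R}N_{\mathbb R}$, and $v$ defines a $\theta$-stable parabolic subalgebra $\mathfrak l+\mathfrak u\subset\mathfrak m$. The Levi factor is dual to $\check L$.

Let $L_{\mathbb R}$ be the $\rho(\mathfrak u)$-cover of the corresponding real Levi subgroup. The cohomological induction functors $\mathcal L_k$ on its genuine modules preserve infinitesimal character. With $d=\dim\mathfrak u^\theta$, put
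$$\operatorname{Ind}=\operatorname{Ind}_{M_{\mathbb R}N_{\mathbb R}}^{G_{\mathbb R}}\circ\sum_k(-1)^{d-k}\mathcal L_k .$$
The weight $\mu$ is in the good range. The weight $\lambda$ is in the weakly fair range, since its central part is $z+i\nu$ and $z$ is dominant.

**(I1)** $\operatorname{Ind}$ takes coherent families to coherent families [V1, §7.2].

**(I2)** The class of a standard module attached to a regular character of $H_{\mathbb R}$ with differential $\mu$ is $\operatorname{Ind}$ of a standard $L_{\mathbb R}$-module of infinitesimal character $\mu$. This is induction in stages [KV, Ch. XI].

At infinitesimal character $\mu$, the map $\operatorname{Ind}$ takes irreducibles to irreducibles. For the cohomological step this is [KV, Theorem 8.2]. For the real step, $\mathfrak m$ is the centralizer of $\operatorname{Im}\mu$, so this is the classical reduction to real infinitesimal character ([Kn, proof of Theorem 16.10]; see also [Re]).

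**(I3)** An irreducible module $Z$ with real $\mathfrak l_0$-infinitesimal character is *weakly unipotent* if no shorter $\mathfrak l_0$-infinitesimal character occurs in $Z\otimes F$, for any finite-dimensional $\mathfrak l_0$-module $F$. If $Z$ is unitary, weakly unipotent and in the weakly fair range, then $\operatorname{Ind}Z$ is the class of a unitary module, possibly zero ([V3, Theorem 7.1 and Proposition 8.17], [KV, Ch. XII]).

### 2.4. Vanishing cycles

We use the standard rules for $SS$ under smooth pullback, proper direct image and tensor product [KS, §5.4]. The singular support of a complex contains that of every simple perverse sheaf occurring in its class.

Let $g$ be holomorphic with $g(x)=0$, and let $\phi_g$ denote vanishing cycles.

**(V1)** $\phi_g$ commutes with proper direct image, and $(\phi_g\mathcal F)_x=0$ unless $dg(x)\in SS(\mathcal F)$ [KS, Ch. VIII].

**(V2)** Let $\mathcal F$ be perverse, and let $x$ be an isolated point of the set where $dg\in SS(\mathcal F)$. Then $\chi((\phi_g\mathcal F)_x)\neq0$. Indeed, up to sign it is the local intersection number of the graph of $dg$ with the effective characteristic cycle of $\mathcal F$ ([Gi, Proposition 7.7.1]; see also [MS]).

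## 3. An inequality

**Lemma 3.**

(a) *If $e\in\mathfrak n_x$ for some $x\in X_\gamma$, then $\|\gamma-i\nu\|\ge\|h/2\|$.*

(b) *The only point $x\in\overline{Bx_0}\subset X$ with $e\in\mathfrak n_x$ is $x_0$.*

*Proof.* Write $x=kP_\gamma$ with $k\in R$ unitary, and put $\gamma_x=\operatorname{Ad}(k)(\gamma-i\nu)$. This Hermitian element depends only on $x$, and its norm is independent of $x$. The space $\mathfrak n_x$ is the sum of the eigenspaces of the self-adjoint operator $\operatorname{ad}\gamma_x$ on $\mathfrak r$ with eigenvalue at least $1$. So $e\in\mathfrak n_x$ gives
$$(\gamma_x,h)=(\gamma_x,[e,e^*])=([\gamma_x,e],e^*)\ \ge\ (e,e^*)=\tfrac12(h,h).\tag{2}$$
This is the usual estimate of Kempf–Ness theory. Part (a) follows by Cauchy–Schwarz.

For (b), put $\lambda_0=\lambda_{x_0}=z+h/2$. Since $2\lambda_0\in Y$, the functional $(2\lambda_0,\cdot)$ is a weight of $T$. Take an irreducible $R$-module with an extremal vector $u$ of this weight, and an inner product invariant under the unitary elements of $R$. The line $\mathbb Cu$ is $P_\lambda$-stable. For $x=rx_0$ we have
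$$2(\lambda_x,z)=\frac{\langle z\cdot ru,\ ru\rangle}{\langle ru,\ ru\rangle}.$$
Indeed, both sides depend only on $x$, and the formula is immediate for unitary $r$.

Since $z$ is dominant, for $r\in B$ the vector $ru$ is a sum of $z$-eigenvectors with eigenvalues at least $2(\lambda_0,z)$. By continuity,
$$(\lambda_x,z)\ge(\lambda_0,z)\qquad\text{for all }x\in\overline{Bx_0}.\tag{3}$$

Now $(z,h)=([z,e],f)=0$, so (2) says $(\lambda_x,h/2)\ge(\lambda_0,h/2)$. Adding (3) gives $(\lambda_x,\lambda_0)\ge(\lambda_0,\lambda_0)$. As $\|\lambda_x\|=\|\lambda_0\|$, this forces $\lambda_x=\lambda_0$. Hence $x=x_0$. ∎

## 4. Passing to regular infinitesimal character

**Lemma 4.** *Let $\mathcal F$ be an equivariant complex on $X_\gamma$, and put $\mathcal G=\mathbb C_{O_\gamma}\otimes p_2^*\mathcal F$. If the covector $(\xi,0)$ at $(b,x)$ lies in $SS(\mathcal G)$, then $(b,x)\in\overline{O_\gamma}$ and $\xi\in\mathfrak n_x\cap\mathfrak k^\perp$.*

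*Proof.* The support of $\mathcal G$ lies in $\overline{O_\gamma}$. By $R$-equivariance, covectors in $SS(\mathbb C_{O_\gamma})$ have the form $(\xi,-\xi)$. Those in $SS(p_2^*\mathcal F)$ have the form $(0,\eta)$ with $\eta\in\mathfrak n_x\cap\mathfrak k^\perp$. Two such covectors sum to zero only if both vanish. By [KS, 5.4.14], every covector in $SS(\mathcal G)$ is therefore a sum $(\xi,\eta-\xi)$. If its second entry is zero, then $\xi=\eta$. ∎

**Proposition 5.** *Let $\pi\in\Pi_\psi$. There is a simple perverse sheaf $\mathcal Q$ on $\mathcal B$ such that $(b_0,e)\in SS(\mathcal Q)$ and $\pi$ occurs in $\Theta_{\pi(\mathcal Q)}(\lambda)$.*

*Proof.* Write $\pi=\pi(\mathcal P)$ as in (A1). Put $\mathcal G=\mathbb C_{O_\lambda}\otimes p_2^*\mathcal P$ and $o=(b_0,x_0)$. Let
$$\Lambda=\{(b,\xi)\in T^*\mathcal B:\xi\perp\mathfrak k\}.$$
This is the union of the conormal bundles of the finitely many $K$-orbits, so it has dimension $m=\dim\mathcal B$.

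We first choose a function $g$ near $b_0$ with $g(b_0)=0$ and $dg(b_0)=e$, such that $dg(b)\notin\Lambda$ for $b\ne b_0$. Identify an open cell around $b_0$ with $\mathbb C^m$, with $b_0=0$. Take $g(b)=e\cdot b+\frac12b\cdot Ab$ with $A$ symmetric. For each $(b,\xi)\in\Lambda$ with $b\neq0$, the equation $e+Ab=\xi$ imposes $m$ independent conditions on $A$. So for generic $A$ there are only finitely many solutions $(b,\xi)$. Shrink the domain of $g$ to exclude them.

Suppose $d(gp_1)=(dg(b),0)$ lies in $SS(\mathcal G)$ at $(b,x)$. Lemma 4 gives $dg(b)\in\Lambda$, so $b=b_0$. It then gives $x\in\overline{Bx_0}$ and $e\in\mathfrak n_x$. By Lemma 3(b), $(b,x)=o$. Thus (V1) yields
$$(\phi_gI_\lambda\mathcal P)_{b_0}\cong(\phi_{gp_1}\mathcal G)_o .$$

Near $o$, the complex $\mathcal G$ is the direct image under a closed embedding of the pullback of $\mathcal P$ along the submersion $O_\lambda\to X$. So it is perverse there, up to shift. At $o$, the covectors $(e,0)$ and $(0,e)$ have the same restriction to $O_\lambda$. Since $(x_0,e)\in SS(\mathcal P)$, it follows that $d(gp_1)(o)\in SS(\mathcal G)$. By (V2),
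$$\chi\big((\phi_gI_\lambda\mathcal P)_{b_0}\big)\neq0 .$$

This Euler characteristic is additive on the Grothendieck group. So some simple $\mathcal Q$ with nonzero coefficient in $[I_\lambda\mathcal P]$ has $(\phi_g\mathcal Q)_{b_0}\ne0$. Then $(b_0,e)\in SS(\mathcal Q)$ by (V1), and $\pi$ occurs in $\Theta_{\pi(\mathcal Q)}(\lambda)$ by (A4). ∎

## 5. Descent to the Levi subgroup

The next lemma is a form of the principle, due to Joseph and Vogan, that coherent continuation detects inclusions of primitive ideals (compare [V4]). Annihilators are taken in $U(\mathfrak l_0)$.

**Lemma 6.** *Let $\sigma,\sigma'$ be irreducible modules for two real groups with the same $\mathfrak l_0$. Suppose they have the same regular $\mathfrak l_0$-infinitesimal character, with integral Weyl group $W'$. If $\operatorname{Ann}\sigma'\not\subset\operatorname{Ann}\sigma$, there is $a\in\mathbb Z[W']$ such that $a\sigma'=0$ and $a\sigma$ is the class of a nonzero module.*

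*Proof.* Let $U$ be the quotient of $U(\mathfrak l_0)$ by the infinitesimal character. Let $J,J'\subset U$ be the annihilators of $\sigma,\sigma'$. The ideal $J$ is primitive, hence prime.

Harish-Chandra $(U(\mathfrak l_0),U)$-bimodules have finite length and projective covers [BG, §5]. Choose a simple subbimodule $S=J_1/J$ of $U/J$, and let $\Phi\to S$ be its projective cover. Then $\Phi\otimes_U\sigma$ maps onto $J_1\sigma\ne0$.

Since $J$ is prime, $J_1J'\not\subset J$, so $SJ'=S$. Thus $\Phi J'$ maps onto $S$, which forces $\Phi J'=\Phi$. Hence $\Phi\otimes_U\sigma'=0$.

It remains to see that $\Phi\otimes_U-$ acts on both Grothendieck groups by one element of $\mathbb Z[W']$. After passing to finite covers, we may assume both complex groups have simply connected derived group. The adjoint weights of $S$, and hence of $\Phi$, lie in the root lattice. By the classification of projective functors [BG, §3], $\Phi\otimes_U-$ is therefore one of the indecomposable functors $\Phi_w$, $w\in W'$.

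The product of wall-crossing functors along a reduced word for $w$ is the direct sum of $\Phi_w$ and functors $\Phi_{w_1}$ with $w_1<w$. Wall-crossing acts by $1+s$ [V1, Ch. 7]. By induction on $w$, each $\Phi_w$ acts by an element of $\mathbb Z[W']$ that does not depend on the real group. ∎

**Proof of Theorem 2.** Let $\pi\in\Pi_\psi$, and take $\mathcal Q$ from Proposition 5.

*Step 1: an open subset of $\mathcal B$.* Let $Q\supset B$ be the parabolic subgroup of $R$ with roots $\alpha(v)\ge0$. Its Levi factor is $R'=R\cap\check L$. Let $W'\subset W$ be the Weyl group of $R'$. Put $K'=K\cap R'$, and let $\mathcal B'=Q/B$, the flag variety of $R'$.

Since $\vartheta v=-v$, the parabolic $\vartheta Q$ is opposite to $Q$. Hence $\mathfrak k+\operatorname{Lie}Q=\mathfrak r$ and $K\cap Q=K'$. So $K/K'$ is open in $R/Q$, and its preimage
$$K\mathcal B'\cong K\times_{K'}\mathcal B'\tag{4}$$
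is open in $\mathcal B$. It meets the support of $\mathcal Q$, because it contains $b_0$.

*Step 2: the inducing module.* By Step 1, the dense $K$-orbit in the support of $\mathcal Q$ contains a point $rb_0$ with $r\in R'$. Every Borel subgroup of $R'$ contains a $\vartheta$-stable maximal torus, so we may assume $rTr^{-1}$ is $\vartheta$-stable. Since $r$ centralizes $z,v,\nu$, the Cartan subgroup in (A3) satisfies (1).

By (A3) and (I2), $\pi(\mathcal Q)$ is a composition factor of $\operatorname{Ind}$ of a standard $L_{\mathbb R}$-module. As $\operatorname{Ind}$ preserves irreducibility at $\mu$, we get
$$\pi(\mathcal Q)=\operatorname{Ind}\sigma$$
for an irreducible $L_{\mathbb R}$-module $\sigma$ of infinitesimal character $\mu$. By (I1) and uniqueness of coherent families,
$$\Theta_{\pi(\mathcal Q)}=\operatorname{Ind}\circ\,\Theta_\sigma.\tag{5}$$

Put $Z=\Theta_\sigma(\lambda)$. Then $\pi$ occurs in $\operatorname{Ind}Z$, so $Z\neq0$. The weight $\lambda$ is dominant for $\mathfrak l$, so $Z$ is an irreducible module, obtained from $\sigma$ by translation. The centre of $\mathfrak l$ acts on it by $z+i\nu$, which is imaginary on the real Lie algebra by (1). It remains to prove that $J(h)Z=0$.

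*Step 3: a comparison module.* The element $\psi(j)^2=\psi(-1)$ is central in $\check L$. So we may form $\check L\rtimes\{1,j'\}$, with $j'$ acting by $\operatorname{Ad}\psi(j)$. Give this group any $E$-group structure, and fix any corresponding extended group [ABV, Chs. 3–4]. Such a structure exists: an element of the outer coset that preserves a pinning can be multiplied by a central element so as to have finite order.

Define an Arthur parameter $\psi'$ for this group by
$$\psi'|_{\mathbb C^\times}=1,\qquad\psi'(j)=j',\qquad\psi'|_{SL_2}=\psi|_{SL_2}.$$
Because $z+i\nu$ is central in $\check{\mathfrak l}$, the construction of §2.1 for $\psi'$ gives exactly $R'$, $K'$ and $\mathcal B'$. The weights $\lambda$ and $\mu$ are replaced by $h/2$ and $\mu-z-i\nu$.

By (4), restriction to $\mathcal B'$, suitably shifted, takes the simple perverse sheaves whose support meets $K\mathcal B'$ to pairwise distinct simple perverse sheaves. It kills the other simple ones. The change of covering group is harmless, since the algebraic universal cover of $\check L$ maps onto the preimage of $\check L$ in that of $\check G$.

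Let $\mathcal Q'$ be the shifted restriction of $\mathcal Q$, and put $\sigma'=\pi(\mathcal Q')$. This is a module for some real group with complexified Lie algebra $\mathfrak l$; we do not need to know which. Locally (4) is a product, and $\mathcal Q$ is a shifted pullback of $\mathcal Q'$. Hence $(b_0,e)\in SS(\mathcal Q')$.

Put $Z'=\Theta_{\sigma'}(h/2)$. Apply (A4) with the dominant weight $h/2$. Either $Z'=0$, or $\mathcal Q'$ is the shifted pullback of a simple sheaf $\mathcal P'$ and $Z'=\pi(\mathcal P')$. In the second case $e$ lies in $SS(\mathcal P')$ at the base point, so $Z'\in\Pi_{\psi'}$ by (A1). In both cases, using (A2),
$$J(h)Z'=0.\tag{6}$$

*Step 4: comparing annihilators.* By Step 3, $\langle\pi(\mathcal Q),\mathcal F\rangle=\pm\langle\sigma',\mathcal F|_{\mathcal B'}\rangle$ for all $\mathcal F$, with a fixed sign. For a simple reflection $s\in W'$, restriction to $\mathcal B'$ commutes with $I_s$, by base change. So (A4) gives
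$$\langle a\,\pi(\mathcal Q),\mathcal F\rangle=\pm\langle a\sigma',\mathcal F|_{\mathcal B'}\rangle\qquad(a\in\mathbb Z[W']).$$

Thus $a\sigma'=0$ implies $a\,\pi(\mathcal Q)=0$, and by (5) this means $\operatorname{Ind}(a\sigma)=0$. But by (I2), $\operatorname{Ind}$ kills no nonzero module of infinitesimal character $\mu$. Lemma 6 therefore gives $\operatorname{Ann}\sigma'\subset\operatorname{Ann}\sigma$.

As $\mathfrak l_0$-modules, $Z'$ and $Z$ arise from $\sigma'$ and $\sigma$ by the same translation functor. Tensoring with a finite-dimensional module and projecting to an infinitesimal character both preserve inclusions of annihilators. So $\operatorname{Ann}Z'\subset\operatorname{Ann}Z$, and (6) gives $J(h)Z=0$. ∎

## 6. Unitarity

The last lemma is known: see [BV, Proposition 5.10] for even $e$ and [MY] in general. It also follows quickly from §§3–4.

**Lemma 7.** *Special unipotent modules are weakly unipotent.*

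*Proof.* We may treat each simple factor of $\mathfrak l_0$ separately. The annihilator of $Z\otimes F$ depends only on $F$ and $\operatorname{Ann}Z$. So it is enough to treat one module with annihilator $J(h)$.

Take $G$ simply connected with Lie algebra $\mathfrak l_0$ and $L$-group $\check G\times\Gamma$. Let $\psi$ be the given map on $SL_2$ and the projection to $\Gamma$ on $W_{\mathbb R}$. Take $v=0$. Let $\mathcal P$ be the intersection complex of $\overline{Kx_0}$, and $\mathcal Q$ its shifted pullback to $\mathcal B$. Then $Z=\pi(\mathcal P)$ lies in $\Pi_\psi$ and has annihilator $J(h)$. Moreover $Z=\Theta_{\pi(\mathcal Q)}(h/2)$ and $(b_0,e)\in SS(\mathcal Q)$.

By coherence, every infinitesimal character in $Z\otimes F$ is represented by some $\gamma$ with $\Theta_{\pi(\mathcal Q)}(\gamma)\ne0$. By (A4), $\mathcal Q$ then occurs in some $[I_\gamma\mathcal F]$, so $(b_0,e)\in SS(I_\gamma\mathcal F)$. The estimate for proper direct images and Lemma 4 give $x\in X_\gamma$ with $e\in\mathfrak n_x$. Lemma 3(a) gives $\|\gamma\|\ge\|h/2\|$. ∎

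**Proof of Theorem 1.** By Theorem 2, $\pi$ occurs in $\operatorname{Ind}Z$, with $Z$ special unipotent and in the weakly fair range. The module $Z$ is unitary by Theorem U and weakly unipotent by Lemma 7. By (I3), $\operatorname{Ind}Z$ is the class of a unitary module. Hence $\pi$ is unitary. ∎

## 7. Complement: distinguished orbits suffice

This section is not needed above. It recovers the further reduction noted in [AIMV], which allows Theorem U to be replaced by its distinguished case [Yu, Theorem 1.4.3].

**Proposition 8.** *Theorem U follows from the case where $e$ is distinguished.*

*Proof.* Use induction on the semisimple rank. We may assume that $G$ is semisimple and simply connected, and work with its $L$-group. By (A2), a special unipotent $\pi$ lies in some $\Pi_\psi$ with $\psi$ trivial on $\mathbb C^\times$.

If $e$ is not distinguished, the centralizer of $e,h,f$ in $\check{\mathfrak g}$ is nonzero. It is stable under the commuting involutions $*$ and $\operatorname{Ad}\psi(j)$. So it contains a Hermitian $v\neq0$ with $\operatorname{Ad}\psi(j)v=\pm v$.

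If the sign is negative, choose $T$ with $v\in\mathfrak t$ and use this $v$ in §2.1. Then $\mathfrak l\ne\mathfrak g$, so the module $Z$ of Theorem 2 is unitary by induction. Hence $\pi$ is unitary, as in §6.

If the sign is positive, the centralizer of $v$ in the $L$-group is the $L$-group of the Levi factor $M$ of a proper real parabolic subgroup of the quasisplit form. The parameter $\psi$ factors through a parameter $\psi_M$ for $M$.

Let $\eta_\psi$ be the stable virtual character of [ABV, Ch. 22], whose constituents are exactly the members of $\Pi_\psi$. Let $\Sigma_\varphi$ be the stable sum of the standard modules with Langlands parameter $\varphi$. Write $\eta_{\psi_M}=\sum_\varphi c_\varphi\Sigma^M_\varphi$. Apply endoscopic lifting [ABV, 26.25] to $\exp(itv)$ with $t>0$ small. This element lies in the identity component of every centralizer involved, so
$$\eta_\psi=\sum_\varphi c_\varphi\Sigma^G_\varphi .$$

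By Langlands' construction of $L$-packets (see [Sh]), $\Sigma^G_\varphi$ is parabolically induced from $\Sigma^M_\varphi$ on the real forms where the parabolic is defined over $\mathbb R$. It vanishes on the other real forms. So $\pi$ is a constituent of a module induced from a member of $\Pi_{\psi_M}$. That member is special unipotent by (A2), and unitary by induction. ∎
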